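\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hstar}{h^{\star}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\del}{\mathrm{del}}
\DeclareMathOperator{\Opt}{Opt}
\newcommand{\IW}{\mathrm{IW}}
\newcommand{\ws}{w_{\mathrm{set}}}
\newcommand{\wc}{w_{\mathrm{chain}}}
\newcommand{\wg}{w_{\mathrm{goal}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\PNP}{\mathrm{P}=\mathrm{NP}}
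\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Exact Approximation Threshold of Planning Width\\ Given an Optimal Plan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Background:}
Nguyen showed that it is NP-hard to tell whether a STRIPS task with $N$ atoms has width $1$ or about $N/7$, even when its unique optimal plan is supplied. The best known approximation factor was the trivial factor $N$, and the optimal constant was left open.

\smallskip\noindent\textbf{Objectives:}
We determine the best polynomial-time factor as a function of $N$, the number $p\ge2$ of preconditions per action, and the number $g<N$ of goal atoms.

\smallskip\noindent\textbf{Methods:}
We analyse the certificate obtained by regressing the goal through the plan. We match it with a reduction in which the atoms that evaluate a formula also count towards the width, and with a second reduction that uses small actions.

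\smallskip\noindent\textbf{Results:}
Given any optimal plan, regression approximates set, chain and goal-admissible width within $\Lambda=N-\lceil(N-g)/p\rceil$. Distinguishing width $1$ from width exactly $\Lambda$ is NP-hard, even with a unique optimal plan, one reachable goal state and slack at most one. With three effects per action, binary branching and an acyclic state graph, the gap is still at least $\Lambda-17\sqrt N$. A loss of order $\sqrt N$ is necessary in general.

\smallskip\noindent\textbf{Conclusions:}
Unless $\PNP$, the worst-case factor of goal regression cannot be improved at all. On Nguyen's class of tasks, the optimal constants are $1/2$ for one-sided estimates and $1/\sqrt2$ for symmetric ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

The width of a planning task bounds the number of atoms that a blind search must track jointly. On tasks of width at most $k$, the search $\IW(k)$ returns an optimal plan after expanding $O(N^k)$ states, where $N$ is the number of atoms \citep{LG12}. A bound on width is certified by small tuples of atoms that lead step by step from the initial state to the goal. Three versions of this idea are in use, and Section~\ref{sec:background} recalls them.

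Suppose that a task has been solved optimally. How much does the plan reveal about its width? \citet{Nguyen26} showed that the plan can leave a linear range of values open. The tasks in that reduction have a unique optimal plan, a single reachable goal state and \emph{slack} at most one, which means that a goal plan with at most one extra action passes through each reachable state. They also have one goal atom, at most two preconditions and three effects per action, binary branching and an acyclic state graph. On this class, called $\Pone$, it is NP-hard to distinguish width $1$ from width $(1/7-o(1))N$.

For a width $w$, an estimate $\widehat w$ has \emph{one-sided} factor $\alpha$ if $w\le\widehat w\le\alpha w$, and \emph{symmetric} factor $\alpha$ if $w/\alpha\le\widehat w\le\alpha w$. Nguyen's gap places the best one-sided factor between about $N/7$ and $N$, and the best symmetric factor between about $\sqrt{N/7}$ and $\sqrt N$. The constants were posed as an open question. We show that on $\Pone$ neither end of these ranges is correct, and that the threshold is governed by the sizes of the preconditions and of the goal. Let
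\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(N,p,g)=N-\Bigl\lceil\frac{N-g}{p}\Bigr\rceil=\Bigl\lfloor\frac{(p-1)N+g}{p}\Bigr\rfloor .
\end{equation}

\begin{mainresult}[Informal]
Consider tasks with $N$ atoms, at most $p\ge2$ preconditions per action and at most $g<N$ goal atoms, supplied with an optimal plan. For each of the three widths, the following hold.
\begin{enumerate}
\item Regressing the goal through the plan gives a certificate within a factor $\Lambda$ of the width.
\item It is NP-hard to distinguish width $1$ from width exactly $\Lambda$, even if the plan is the unique optimum, one goal state is reachable and the slack is at most one.
\item If we also require at most three effects per action, binary branching and an acyclic state graph, it is NP-hard to distinguish width $1$ from width at least $\Lambda-17\sqrt N$.
\end{enumerate}
\end{mainresult}

Since $\Lambda(N,2,1)=\lceil N/2\rceil$, the open constants are $1/2$ and $1/\sqrt2$ (Corollary~\ref{cor:constants}). For set and chain width, part~(ii) also holds with $g=N$. Thus it is NP-hard to decide whether the width is $1$ or $N$, with two preconditions per action and the unique optimal plan in hand.

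The upper bound balances two counts. With $j$ actions of the plan remaining, the regressed goal has at most $g+(p-1)j$ atoms. If the width is $1$, it also has at most $N-j$ atoms, because each remaining depth needs an atom that cannot be reached earlier. The smaller of the two counts is at most $\Lambda$. If the width is at least $2$, then even the estimate $N$ is within a factor $N/2\le\Lambda$.

Both lower bounds keep the outline of Nguyen's reduction. A safe route reaches a checkpoint state. A testing route reaches a state that lacks one chosen atom of the checkpoint, at the same depth, exactly when a formula is satisfiable. To attain $\Lambda$, however, the task can spare no atoms for the test. Every testing atom must belong to the checkpoint and must itself be one of the atoms that can be omitted. We use two copies of the test, each of which omits the atoms of the other. For small actions we instead set aside $O(\sqrt N)$ atoms and use pairs of them as addresses. Table~\ref{tab:summary} collects the resulting bounds.

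\begin{table}[htb]
\centering\small
\caption{One-sided factors with a supplied optimal plan. Unless $\PNP$, no polynomial-time algorithm has a factor below the stated lower bound. The classes are defined in Section~\ref{sec:classes}, and $\varepsilon>0$ is any constant. The earlier bounds are from \citet{Nguyen26} and, in the last row, \citet{KS26}. Both papers give the general upper bound $N$.}
\label{tab:summary}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Class & Earlier lower bound & Lower bound & Upper bound\\
\midrule
Slack one, $\cS(p,g)$ with $g<N$ & $(1/7-\varepsilon)N$ & $\Lambda$ & $\Lambda$\\
Bounded actions, $\cB(p,g)$ & $(1/7-\varepsilon)N$ & $\Lambda-17\sqrt N$ & $\Lambda$\\
$\Pone=\cB(2,1)$ & $(1/7-\varepsilon)N$ & $\lceil N/2\rceil-17\sqrt N$ & $\lceil N/2\rceil$\\
$\cB(2,N)$ & $(1/7-\varepsilon)N$ & $N-17\sqrt N$ & $N+1-\sqrt N/4$\\
Delete-free, $|I|=|G|=1$ & $N^{1-\varepsilon}$ & $N-2$ & $N-2$\\
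\bottomrule
\end{tabular}
\end{table}

After the definitions in Section~\ref{sec:background}, Section~\ref{sec:regression} proves the upper bound. Sections~\ref{sec:exact} and~\ref{sec:bounded} give the two reductions, and Section~\ref{sec:approx} derives the approximation thresholds.

\section{Background}\label{sec:background}

\subsection{STRIPS Tasks}

We use the model and notation of \citet{Nguyen26}. A task $\Pi=\langle F,I,A,G\rangle$ has a set $F$ of $N$ atoms, an initial state $I\subseteq F$, a set $A$ of unit-cost actions and a goal $G\subseteq F$. States and \emph{tuples} are subsets of $F$. An action $a$ consists of sets $\pre(a),\add(a),\del(a)\subseteq F$, the last two disjoint, and has $|\add(a)|+|\del(a)|$ effects. It applies in $s$ if $\pre(a)\subseteq s$ and then leads to $s[a]=(s\setminus\del(a))\cup\add(a)$.

A \emph{plan}, or \emph{execution}, is an action sequence that can be applied from $I$. It is a plan \emph{for} a tuple $t$ if its last state contains $t$, and an optimal plan for $t$ if no plan for $t$ is shorter. Its length is then the \emph{cost} $c(t)$, and $\Opt(t)$ denotes the set of last states of optimal plans for $t$. The \emph{depth} $d(s)$ of a reachable state is its distance from $I$, and $d_G(s)$ is its distance to a \emph{goal state}, that is, a superset of $G$. An \emph{optimal plan} of the task is an optimal plan for $G$. We assume throughout that one exists and that its length $\hstar$ exceeds $1$.

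Preconditions are positive. Hence an action sequence that reaches a goal state from $s$ also reaches one from any superset of $s$.

\subsection{Three Notions of Width}

\begin{definition}[Certificates]\label{def:width}
All tuples below are required to have finite cost.
\begin{enumerate}
\item A set $Q$ of tuples is \emph{admissible} \citep{BG24} if it has a member contained in $I$, and each optimal plan for a member of $Q$ is either an optimal plan of the task or extends by one action to an optimal plan for a member of $Q$.
\item A sequence $(t_0,\dots,t_{\hstar})$ is a \emph{chain} \citep{LG12} if $c(t_i)=i$ for all $i$, each state of $\Opt(t_i)$ has a successor in $\Opt(t_{i+1})$ for $i<\hstar$, and $\Opt(t_{\hstar})$ consists of goal states.
\item A sequence $(t_0,\dots,t_L)$ with $L\ge1$ is \emph{goal-admissible} \citep{Song26} if $t_0\subseteq I$, each optimal plan for $t_i$ extends by one action to an optimal plan for $t_{i+1}$ for $i<L$, and each optimal plan for $t_{L-1}$ extends by one action to an optimal plan for $t_L\cup G$.
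\end{enumerate}
The width of a certificate is the size of its largest tuple. The least widths of certificates of the three kinds are $\ws(\Pi)$, $\wc(\Pi)$ and $\wg(\Pi)$.
\end{definition}

We write $\W=\{\ws,\wc,\wg\}$. A chain is goal-admissible and its tuples form an admissible set, so $w\le\wc$ for every $w\in\W$.

\subsection{Slack and Promise Classes}\label{sec:classes}

The \emph{slack} of a task is the maximum of $d(s)+d_G(s)-\hstar$ over its reachable states. We consider three nested classes of pairs $(\Pi,\pi)$.
\begin{itemize}
\item $\cA(p,g)$ contains the pairs in which $\pi$ is an optimal plan of $\Pi$, each action has at most $p$ preconditions, and $|G|\le g$.
\item $\cS(p,g)$ requires in addition that $\pi$ is the only optimal plan, that exactly one goal state is reachable, and that the slack is at most one.
\item $\cB(p,g)$ requires further that each action has at most three effects, that at most two actions apply in each reachable state, and that the reachable state graph has no cycles, including loops.
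\end{itemize}
Nguyen's class $\Pone$ is $\cB(2,1)$. The parameters satisfy $2\le p\le N$ and $1\le g\le N$ and may depend on $N$. In this range $\lceil(N-g)/p\rceil\le\lfloor N/2\rfloor$, so
\begin{equation}\label{eq:half}
\Lambda(N,p,g)\ge N/2 .
\end{equation}

\section{Certificates and Goal Regression}\label{sec:regression}

Throughout this section, $\pi=a_1\cdots a_{\hstar}$ is an optimal plan that visits $s_0,\dots,s_{\hstar}$. Optimality gives $d(s_i)=i$.

\subsection{Competing States}

A \emph{competitor} of $s_i$ is a reachable state $u\ne s_i$ with $d(u)\le i$. A tuple $t\subseteq s_i$ \emph{separates} $s_i$ if no competitor contains it, or equivalently if $\Opt(t)=\{s_i\}$. Let $\tau_i$ be the least size of such a tuple. An atom $x$ is \emph{forced} at depth $i$ if $s_i\setminus u=\{x\}$ for some competitor $u$. A separating tuple contains every forced atom.

The next lemma is due to \citet[Section~3]{Nguyen26}. We include a proof to keep the paper self-contained.

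\begin{lemma}[Separation]\label{lem:separation}
Every certificate contains a tuple of each cost $1,\dots,\hstar$, so $w\ge1$ for all $w\in\W$. If $\pi$ is the only optimal plan and one goal state is reachable, the tuple of cost $i$ can be chosen inside $s_i$, no competitor of $s_i$ contains $s_i$, and
\[
\max_{1\le i<\hstar}\tau_i\ \le\ \wg\ \le\ \ws=\wc=\max_{1\le i\le\hstar}\tau_i .
\]
\end{lemma}
\begin{proof}
In an admissible set $Q$, each extension leads to a tuple whose cost is larger by one. As $Q$ is finite, each optimal plan for a member of $Q$ extends to an optimal plan of the task. Starting from the empty plan, we meet every cost up to $\hstar$. This also covers chains. A goal-admissible sequence has $c(t_i)=i$ and $c(t_L\cup G)=L$, so $L\ge\hstar$. A tuple of cost $1$ is nonempty, which gives $w\ge1$.

Now assume the two uniqueness conditions. An optimal plan for a member of $Q$ of cost $i$ is a prefix of $\pi$, so this member separates $s_i$. For a goal-admissible sequence, the only reachable state containing $t_L\cup G$ is $s_{\hstar}$. Hence $L=\hstar$ and $t_L\subseteq s_{\hstar}$. For $i<L$, each optimal plan for $t_i$ extends to $\pi$, so $t_i$ separates $s_i$. These facts give the lower bounds on the widths.

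If a competitor contained $s_i$, a shortest plan to it followed by $a_{i+1}\cdots a_{\hstar}$ would be a plan for $G$ of length at most $\hstar$ other than $\pi$. So each $\tau_i$ is finite. The empty tuple followed by smallest separating tuples for $s_1,\dots,s_{\hstar}$ is a chain, which gives the upper bounds.
\end{proof}

\subsection{The Regression Certificate}

Define the regressed goals and their largest size by
\[
R_{\hstar}=G,\qquad R_{i-1}=(R_i\setminus\add(a_i))\cup\pre(a_i),\qquad R(\pi)=\max_{0\le i\le\hstar}|R_i| .
\]

\begin{theorem}[Regression]\label{thm:regression}
For every $(\Pi,\pi)\in\cA(p,g)$, the sequence $(R_0,\dots,R_{\hstar})$ is a chain with $R_i\subseteq s_i$, and for every $w\in\W$,
\[
w(\Pi)\le R(\pi)\le\Lambda(N,p,g)\,w(\Pi).
\]
\end{theorem}
\begin{proof}
\emph{The chain.} Backward induction gives $R_i\subseteq s_i$. In particular $R_i$ is disjoint from $\del(a_i)$ for $i\ge1$. Thus $a_i$ applies in every state $u\supseteq R_{i-1}$, and $u[a_i]\supseteq R_i$. It follows that a reachable state containing $R_i$ is within $\hstar-i$ actions of the goal and has depth at least $i$. Hence $c(R_i)=i$, and $a_i$ maps $\Opt(R_{i-1})$ into $\Opt(R_i)$. Since $R_{\hstar}=G$, the sequence is a chain and $w\le\wc\le R(\pi)$.

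\emph{The factor.} If $w\ge2$, then $R(\pi)\le N\le\Lambda w$ by~\eqref{eq:half}. Suppose that $w=1$. For $i\ge1$, the tuple $R_i$ lies in $s_i$ but, having cost $i$, not in $s_{i-1}$. So it meets $\add(a_i)$, and $|R_{i-1}|\le|R_i|+p-1$. Therefore
\begin{equation}\label{eq:growth}
|R_i|\le g+(p-1)(\hstar-i).
\end{equation}
By Lemma~\ref{lem:separation}, a certificate of width $1$ provides single atoms of costs $i+1,\dots,\hstar$. They are distinct and lie outside $s_i$, so
\begin{equation}\label{eq:room}
|R_i|\le N-(\hstar-i).
\end{equation}
Adding $p-1$ times \eqref{eq:room} to \eqref{eq:growth} gives $p|R_i|\le(p-1)N+g$. Hence $R(\pi)\le\Lambda$.
\end{proof}

The theorem assumes nothing about uniqueness, slack, effects or branching. We exclude $p=1$ because \eqref{eq:growth}, which does not use $w=1$, then bounds the width by $g$.

\section{An Exact Gap Reduction}\label{sec:exact}

Let $\varphi$ be a 3-CNF formula with variables $v_1,\dots,v_n$, with $\kappa\ge1$ nonempty clauses and with $\ell$ literal occurrences. We assume that each variable occurs, so $1\le n\le\ell$.

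\begin{theorem}[Exact gap]\label{thm:exact}
Let $N\ge6n+10\kappa+16$, $2\le p\le N$ and $1\le g\le N$. In time polynomial in $N$ one can construct a pair $(\Pi,\pi)\in\cS(p,g)$ with exactly $N$ atoms and the following properties.
\begin{enumerate}
\item If $\varphi$ is unsatisfiable, then $\ws=\wc=\wg=1$.
\item If $\varphi$ is satisfiable, then $\ws=\wc=\Lambda(N,p,g)$. If $g<N$, then $\wg$ has the same value.
\end{enumerate}
\end{theorem}

\subsection{Overview of the Construction}

Let $b=\lceil(N-g)/p\rceil$. The optimal plan passes through a checkpoint state $V$ with $\Lambda=N-b$ atoms and then performs $b$ checks, which use the remaining $b$ atoms. One atom $M\in V$ will separate the checkpoint when $\varphi$ is unsatisfiable. When $\varphi$ is satisfiable, every state $V\setminus\{x\}$ will be a competitor.

There are two copies of a satisfiability test, called \emph{sides}, whose atoms all lie in $V$. After a successful test, an accepting action adds $V\setminus\{x\}$ for an atom $x$ that this test has not produced. It does not delete $x$, so it is harmless in a state that already contains $x$.

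All testing actions apply in $V$, and this causes two difficulties. First, an execution could leave $V$, lose a clock atom $x$ on one side, and accept on the other side without finding an assignment. To prevent this, accepting requires a \emph{key}, and each step on one side deletes the keys of the other. A side has two keys so that it can omit either of them. Second, the states reachable from $V$ must have slack at most one. Because testing steps never delete clause atoms, these states can be confined to a small family of \emph{templates}, which we make reachable at the depth of $V$.

\subsection{The Complete Action Set}

\paragraph{Atoms.} Let $L=n+\kappa$ and $D=L+2$. The safe route uses $Z=\{z_1,\dots,z_{L+1}\}$, where $L+1\ge3$. Side $\sigma\in\{0,1\}$ has clocks $Q_\sigma=\{q^\sigma_0,\dots,q^\sigma_L\}$, clause atoms $C_\sigma=\{c^\sigma_1,\dots,c^\sigma_\kappa\}$ and a set $K_\sigma$ of two keys. Together with $M$ these are $3n+5\kappa+8\le N/2\le\Lambda$ atoms. Let $V$ consist of them and a padding set $P$, so that $|V|=\Lambda$. Put
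\[
U=V\setminus\{M\},\qquad r_0=M,\qquad F=V\cup\{r_1,\dots,r_b\}.
\]
Since $N-g\le pb$, we have $|U|=N-b-1\le(g-1)+(p-1)b$. We can therefore partition $U$ into possibly empty blocks $B_0,\dots,B_b$ with
\begin{equation}\label{eq:blocks}
|B_0|\le g-1,\qquad |B_j|\le p-1\quad(1\le j\le b).
\end{equation}
Let $I=\varnothing$ and $G=B_0\cup\{r_b\}$. The atoms that side $\sigma$ can omit are
\[
X_\sigma=Z\cup P\cup K_\sigma\cup Q_{1-\sigma}\cup C_{1-\sigma},\qquad\text{so that}\qquad X_0\cup X_1=U .
\]

\paragraph{Templates.} A \emph{template} is a set $T$ with $Z\cup P\cup C_0\cup C_1\subseteq T\subseteq V$ that satisfies the following conditions for both sides $\sigma$.
\begin{itemize}
\item[(T1)] $T\cap Q_\sigma$ is either $Q_\sigma$ or a single clock.
\item[(T2)] If $T$ contains a key of $K_\sigma$, then $X_\sigma\subseteq T$.
\item[(T3)] If $M\in T$, then $T=V$.
\end{itemize}
Both $V$ and $U$ are templates. A template is determined by its clocks, by the sides whose keys it contains, and by whether it contains $M$. So there are at most $8(L+2)^2$ templates, and they can be listed in polynomial time.

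\paragraph{Actions.} Table~\ref{tab:exact} lists the actions. A \emph{jump} to a set $Y$ adds $Y$ and deletes $F\setminus Y$, so its result is always $Y$. The set $C_\sigma(i,a)\subseteq C_\sigma$ represents the clauses that are satisfied by setting $v_i=a$, and
\[
\Delta^\sigma_i=(Q_\sigma\setminus\{q^\sigma_i\})\cup K_{1-\sigma}\cup\{r_0,\dots,r_b\}.
\]
Assign and verify actions are called \emph{steps}. A check has at most $p$ preconditions, and all other actions have at most two.

\begin{table}[htb]
\centering\small
\caption{The actions for Theorem~\ref{thm:exact}. Here $\sigma,a\in\{0,1\}$, $y\in K_\sigma$, and $T$ ranges over all templates.}
\label{tab:exact}
\smallskip
\begin{tabular}{@{}lllll@{}}
\toprule
Schema & $\pre$ & $\add$ & $\del$ & Indices\\
\midrule
Select safe & $\varnothing$ & \multicolumn{2}{l}{jump to $\{z_1\}$} & \\
Safe advance & $z_i$ & \multicolumn{2}{l}{jump to $\{z_{i+1}\}$} & $1\le i\le L$\\
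Exit & $z_{L+1}$ & \multicolumn{2}{l}{jump to $T$} & \\
Return & $z_1,\ z_2$ & \multicolumn{2}{l}{jump to $V$} & \\
\addlinespace
Select test & $\varnothing$ & \multicolumn{2}{l}{jump to $\{q^\sigma_0,y\}$} & \\
Assign & $q^\sigma_{i-1}$ & $\{q^\sigma_i\}\cup C_\sigma(i,a)$ & $\Delta^\sigma_i$ & $1\le i\le n$\\
Verify & $q^\sigma_{i-1},\ c^\sigma_{i-n}$ & $q^\sigma_i$ & $\Delta^\sigma_i$ & $n<i\le L$\\
Abandon & $q^\sigma_i$ & \multicolumn{2}{l}{jump to $\{z_{i+1}\}$} & $0\le i\le L$\\
Accept & $q^\sigma_L,\ y$ & $T\setminus\{x\}$ & $F\setminus T$ & $x\in X_\sigma\setminus\{y\}$\\
\addlinespace
Check & $\{r_{j-1}\}\cup B_j$ & $r_j$ & $r_{j-1}$ & $1\le j\le b$\\
Repair & $r_j$ & \multicolumn{2}{l}{jump to $U\cup\{r_j\}$} & $1\le j\le b$\\
\bottomrule
\end{tabular}
\end{table}

The supplied plan $\pi$ selects the safe route, advances to $z_{L+1}$, exits to $V$ and performs the $b$ checks. Its states are
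\[
s_0=\varnothing,\qquad s_i=\{z_i\}\quad(1\le i<D),\qquad s_{D+j}=U\cup\{r_j\}\quad(0\le j\le b).
\]
In particular $s_D=V$.

\subsection{The Reachable States and the Promises}

\begin{lemma}[Steps preserve templates]\label{lem:templates}
If $T$ is a template and $a$ is a step, then $T'=(T\setminus\del(a))\cup\add(a)$ is a template.
\end{lemma}
\begin{proof}
Let $a$ belong to side $\sigma$. It deletes nothing from $Z\cup P\cup C_0\cup C_1$. It leaves one clock on side $\sigma$ and does not touch the other clocks, so (T1) holds. It deletes $M$, so (T3) holds. It deletes $K_{1-\sigma}$, so (T2) holds for side $1-\sigma$. If $T'$ meets $K_\sigma$, then so does $T$, and $X_\sigma\subseteq T$. As $\del(a)$ is disjoint from $X_\sigma$, (T2) also holds for side $\sigma$.
\end{proof}

A \emph{testing state of stage $i$} is a state reached by selecting a test and then applying $i$ steps of the selected side $\sigma$. It has the form $\{q^\sigma_i,y\}\cup Y$, where $y\in K_\sigma$ and $Y\subseteq C_\sigma$ represents the clauses satisfied by the values chosen so far. Each variable receives one value, and the verify actions require all of $C_\sigma$. Thus stage $L$ occurs if and only if $\varphi$ is satisfiable, and it then occurs for both sides and for each key.

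\begin{lemma}[Reachable states]\label{lem:reachable}
The reachable states and their depths are exactly the following.
\begin{itemize}
\item[(a)] The states $s_i$, at depth $i$.
\item[(b)] The testing states of stage $i$, at depth $i+1$.
\item[(c)] The templates, at depth $D$.
\item[(d)] If $\varphi$ is satisfiable, the sets $T\setminus\{x\}$ for templates $T$ and $x\in U$, at depth $D$.
\item[(e)] If $\varphi$ is satisfiable, the sets $(U\setminus\{x\})\cup\{r_j\}$ for $1\le j\le b$ and $x\in U\setminus(B_1\cup\dots\cup B_j)$, at depth $D+j$.
\end{itemize}
For $i\ge1$, the only transition from a state of depth $i-1$ to $s_i$ is the $i$th transition of $\pi$.
\end{lemma}
\begin{proof}
Call the claimed depth of a listed state its \emph{level}. Levels are well defined. The listed states of level at least $D$ are those with at least two atoms of $Z$, and such a state has level $D+j>D$ exactly when it contains $r_j$ with $j\ge1$. Every other nonempty listed state has a single atom of $Z\cup Q_0\cup Q_1$, which determines its level.

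Each listed state is reached by a plan whose length is its level. This is immediate for (a) and (b), and the exits give (c). For (d), choose $\sigma$ with $x\in X_\sigma$ and a key $y\in K_\sigma\setminus\{x\}$. A satisfying assignment leads to $\{q^\sigma_L,y\}\cup C_\sigma$ in $D-1$ actions. This state lacks $x$, so accepting yields $T\setminus\{x\}$. Checks applied to $V\setminus\{x\}$ give (e).

It remains to show that every action leads from a listed state to a listed state and raises the level by at most one. We also identify the transitions that raise it.

\emph{Levels below $D$.} The two kinds of selection lead to level $1$, and they raise the level only from $s_0$. No other action applies in $s_0$. In $s_i$ with $1\le i\le L$, the only other applicable action is the safe advance. In $s_{D-1}$, the other applicable actions are the exits, one of which leads to $V$.

In a testing state of stage $i$, the other applicable actions are among the abandon action, the next steps of the same side and, if $i=L$, the accepting actions. Abandoning leads to $s_{i+1}$ and keeps the level. A step leads to stage $i+1$. Accepting is possible only if $\varphi$ is satisfiable. The state then contains no atom of $X_\sigma\setminus\{y\}$, so the result is $T\setminus\{x\}$. This state is listed in (d) and differs from $V$.

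\emph{Levels at least $D$.} Let $s$ be such a state. Then $s\cap V$ is a template or, only if $\varphi$ is satisfiable, a template with one atom of $U$ removed.
\begin{itemize}
\item A jump other than a repair leads to a listed state of level at most $D$. A repair keeps the level and leads to a state of $\pi$.
\item A step deletes every $r_j$. By Lemma~\ref{lem:templates}, it leads to a template $T'$ if $s\cap V$ is a template, and to $T'$ or $T'\setminus\{x\}$ if $s\cap V$ is a template with $x$ removed. The new level is $D$.
\item The accepting action for $\sigma,y,T,x$ leads to $T$ if $x\in s$, and to $T\setminus\{x\}$ otherwise. Both are listed at level $D$ if $\varphi$ is satisfiable. If it is not, then $s\cap V$ is a template that contains $y$. By (T2) it contains $x$, so the result is $T$.
\item Check $j$ requires $r_{j-1}$. Using (T3) when $j=1$, we see that $s$ is either $s_{D+j-1}$ or, if $\varphi$ is satisfiable, $(U\setminus\{x\})\cup\{r_{j-1}\}$ with $x\in U\setminus(B_1\cup\dots\cup B_{j-1})$. The first state leads to $s_{D+j}$. In the second, the check applies only if $x\notin B_j$, and it leads to a state in (e). In both cases the level rises by one.
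\end{itemize}
So the list is complete and depth equals level. In the cases above, the only transitions that raise the level and end in a state of $\pi$ are those of $\pi$.
\end{proof}

\begin{lemma}[Promises]\label{lem:promises}
The pair $(\Pi,\pi)$ belongs to $\cS(p,g)$, and $\hstar=D+b$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reachable} and (T3), a reachable state that contains $r_b$ is either $s_{D+b}$ or lacks an atom of $B_0$. Hence $s_{D+b}$ is the only reachable goal state, and $\hstar=D+b$. Each action of an optimal plan raises the depth by one. Applying the last claim of Lemma~\ref{lem:reachable} backward from $s_{D+b}$ shows that this plan is $\pi$.

Every reachable state $s$ outside $\pi$ has an action that leads to $s_{d(s)}$. A testing state can abandon, and a state in (e) can repair. A state in (c) or (d) lacks at most one atom of $Z$, so it contains $z_{L+1}$ or both $z_1$ and $z_2$. It can therefore exit or return to $V$. Thus $d(s)+d_G(s)\le\hstar+1$. The bounds on preconditions and on the goal follow from~\eqref{eq:blocks}.
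\end{proof}

\subsection{The Width Gap}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The task has $N$ atoms and $O(N^3)$ actions, and neither it nor $\pi$ requires solving $\varphi$. By Lemma~\ref{lem:promises}, Lemma~\ref{lem:separation} applies.

Let $\varphi$ be unsatisfiable. Then only the states (a)--(c) are reachable. For $1\le i<D$, the tuple $\{z_i\}$ separates $s_i$, since testing states contain no atom of $Z$. For $0\le j\le b$, the only reachable state containing $r_j$ is $s_{D+j}$, by (T3) when $j=0$. All three widths are therefore $1$.

Let $\varphi$ be satisfiable. For $x\in U$, the state $V\setminus\{x\}$ has depth $D$ by (d), and so does the template $V\setminus\{M\}$. Every atom of $V$ is thus forced at depth $D$, and $\tau_D=\Lambda$. No state of $\pi$ has more than $\Lambda$ atoms, so $\ws=\wc=\Lambda$. If $g<N$, then $b\ge1$ and $D<\hstar$, so $\wg=\Lambda$ as well.
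\end{proof}

\section{A Gap Reduction with Bounded Actions}\label{sec:bounded}

The jumps of Section~\ref{sec:exact} have many effects and create cycles. We now meet all the restrictions of Nguyen's theorem at an additive cost of $O(\sqrt N)$.

\begin{theorem}[Gap with bounded actions]\label{thm:bounded}
Let $N\ge(35\ell)^2$, $2\le p\le N$ and $1\le g\le N$. In time polynomial in $N$ one can construct a pair in $\cB(p,g)$ with exactly $N$ atoms, and an integer $m\ge1$ with $m+1\ge\Lambda(N,p,g)-17\sqrt N$, such that for every $w\in\W$ the width is $1$ if $\varphi$ is unsatisfiable and $m+1$ if $\varphi$ is satisfiable.
\end{theorem}

\subsection{Overview of the Construction}

As in \citet{Nguyen26}, the initial state contains a set $U$ of $m$ \emph{tags}, and a testing execution that satisfies $\varphi$ deletes one of them. That reduction spends six further atoms per tag on selecting, recording, checking and restoring it. We name a tag by a pair of address atoms $e_i,f_j$ with $i,j=O(\sqrt N)$. One action consumes the pair and restores the tag. This action does not involve the checker, so the checker needs only one atom for each block of $p-1$ tags.

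\subsection{The Complete Action Set}

\paragraph{Atoms.} Let $k=2^\delta$ be the least power of two with $k^2\ge N$. In this section put
\[
b=\max\bigl(1,\lceil(N-g)/p\rceil\bigr),\qquad L=2n+\ell,\qquad D=L+2\delta+4 .
\]
The auxiliary atoms are the following.
\begin{itemize}
\item Safe clocks $z_0,\dots,z_{D-1}$ and value atoms $v_i^0,v_i^1$ for $1\le i\le n$.
\item Testing clocks $q_l^\varepsilon$ for $0\le l\le L$, with a \emph{status} $\varepsilon\in\{0,1,\bot\}$.
\item Nodes $\alpha_2,\dots,\alpha_{2k-1}$ and $\beta_1,\dots,\beta_{2k-1}$ of two binary trees. The first has the root $\alpha_1=q_L^0$.
\item Address atoms $e_i,f_i,f'_i$ for $0\le i<k$.
\end{itemize}
Their number is $E=4L+2n+2\delta+7k+4$. From $n\le\ell$, $2\delta\le k<2\sqrt N$ and $35\ell\le\sqrt N$ we get
\[
E+1\le14\ell+8k+5\le17\sqrt N .
\]
The other atoms are the checker atoms $r_0=M,r_1,\dots,r_b$ and $m=N-b-1-E$ tags. By~\eqref{eq:half} and $\sqrt N\ge35$,
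\begin{equation}\label{eq:m}
m+1\ge\Lambda-1-E\ge\Lambda-17\sqrt N\ge2 .
\end{equation}
As before, $m\le(g-1)+(p-1)b$, so we can partition $U$ into blocks that satisfy~\eqref{eq:blocks}. Since $k^2\ge m$, we can also fix a surjection $u\colon\{0,\dots,k-1\}^2\to U$. Let $I=U\cup\{z_0\}$ and $G=B_0\cup\{r_b\}$, and write $z_D=M$.

\paragraph{Evaluation.} The test reads the $\ell$ literal occurrences clause by clause, starting with status $0$. Status $\bot$ records a false clause and never changes. Otherwise the status records whether the current clause already has a true literal. Precisely, suppose that occurrence $l$ belongs to the variable $v_{i(l)}$ and is read with value $a$ in status $\varepsilon\ne\bot$. Let $\eta=1$ if $\varepsilon=1$ or the literal is true, and $\eta=0$ otherwise. Inside a clause, the next status $\varepsilon'$ is $\eta$. At the end of a clause it is $0$ if $\eta=1$ and $\bot$ if $\eta=0$. The final status is therefore $0$ for a satisfying assignment and $\bot$ for any other.

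Table~\ref{tab:bounded} lists the actions. Each has at most three effects. Checks have at most $p$ preconditions, and all other actions have at most two. The supplied plan $\pi$ consists of the $D$ safe advances and the $b$ checks. It visits $s_i=U\cup\{z_i\}$ for $i\le D$ and $s_{D+j}=U\cup\{r_j\}$ for $j\le b$.

\begin{table}[htb]
\centering\small
\caption{The actions for Theorem~\ref{thm:bounded}. Here $a\in\{0,1\}$, $\varepsilon\in\{0,1,\bot\}$, and $\varepsilon'$ is the next status.}
\label{tab:bounded}
\smallskip
\begin{tabular}{@{}lllll@{}}
\toprule
Schema & $\pre$ & $\add$ & $\del$ & Indices\\
\midrule
Safe advance & $z_i$ & $z_{i+1}$ & $z_i$ & $0\le i<D$\\
Select test & $z_0$ & $q^0_0$ & $z_0$ & \\
\addlinespace
Assign & $q^0_{i-1}$ & $q^0_i,\ v_i^a$ & $q^0_{i-1}$ & $1\le i\le n$\\
Read & $q^\varepsilon_{n+l-1},\ v_{i(l)}^a$ & $q^{\varepsilon'}_{n+l}$ & $q^\varepsilon_{n+l-1}$ & $1\le l\le\ell$\\
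Erase & $q^\varepsilon_{n+\ell+i-1},\ v_i^a$ & $q^\varepsilon_{n+\ell+i}$ & $q^\varepsilon_{n+\ell+i-1},\ v_i^a$ & $1\le i\le n$\\
Rejoin & $q^\bot_L$ & $z_{L+1}$ & $q^\bot_L$ & \\
\addlinespace
First tree & $\alpha_i$ & $\alpha_{2i+a}$ & $\alpha_i$ & $1\le i<k$\\
Store & $\alpha_{k+i}$ & $e_i,\ \beta_1$ & $\alpha_{k+i}$ & $0\le i<k$\\
Second tree & $\beta_j$ & $\beta_{2j+a}$ & $\beta_j$ & $1\le j<k$\\
Delete & $e_i,\ \beta_{k+j}$ & $f'_j$ & $\beta_{k+j},\ u(i,j)$ & $0\le i,j<k$\\
Release & $f'_j$ & $f_j,\ M$ & $f'_j$ & $0\le j<k$\\
\addlinespace
Repair & $e_i,\ f_j$ & $u(i,j)$ & $e_i,\ f_j$ & $0\le i,j<k$\\
Check & $\{r_{j-1}\}\cup B_j$ & $r_j$ & $r_{j-1}$ & $1\le j\le b$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Promises and the Width Gap}

An execution is \emph{complete} if no action applies in its last state.

\begin{lemma}[Executions]\label{lem:executions}
Every execution is a prefix of a complete one. All complete executions end in $U\cup\{r_b\}$, which is the only reachable goal state, and all except $\pi$ have length $D+b+1$. At most two actions apply in each reachable state. If $\varphi$ is satisfiable, each state
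\[
S_{ij}=(U\setminus\{u(i,j)\})\cup\{M,e_i,f_j\}\qquad(0\le i,j<k)
\]
is reached in $D$ actions. If it is not, every reachable state that contains a safe clock or a checker atom lies on $\pi$.
\end{lemma}
\begin{proof}
Two actions apply in $I$. In each later state of $\pi$, only the next action of $\pi$ applies, and none applies in the last state. Every other execution therefore starts by selecting the test.

During the next $L$ actions, the state consists of $U$, one testing clock, and one value atom for each variable that has been assigned and not yet erased. Two actions apply at an assignment. Exactly one applies at a reading or an erasure, because the variable concerned has exactly one value atom. After $L+1$ actions in total, the state is $U\cup\{q^0_L\}$ if the assignment satisfies $\varphi$, and $U\cup\{q^\bot_L\}$ otherwise. In the second case only the rejoin action applies. It reaches $s_{L+1}$ one action later than $\pi$ does. This proves the last claim of the lemma.

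In the first case, the execution makes $\delta$ binary choices, stores some $e_i$, makes $\delta$ more binary choices, deletes some $u(i,j)$ and releases $M$. No other action applies along the way, and every pair $(i,j)$ can be chosen. The execution is in $S_{ij}$ after $L+1+2\delta+3=D$ actions.

From then until the repair, the state is $(U\setminus\{u(i,j)\})\cup\{r_l,e_i,f_j\}$ for some $l$. One repair applies there, and the only other action that can apply is check $l+1$. This state is not a goal state, since $l=b$ is possible only if $u(i,j)\in B_0$. The repair leads to $s_{D+l}$. Every continuation from $S_{ij}$ thus stops after the $b$ checks and one repair, in the state $U\cup\{r_b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:executions}, $\pi$ is the only optimal plan and $\hstar=D+b$. Each reachable state lies on a plan for $G$ of length at most $\hstar+1$, so the slack is at most one. Executions have bounded length, so the reachable graph has no cycles. The pair belongs to $\cB(p,g)$ and can be written down in time polynomial in $N$.

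If $\varphi$ is unsatisfiable, the safe clock or checker atom of $s_i$ occurs in no other reachable state, and Lemma~\ref{lem:separation} gives $w=1$. If $\varphi$ is satisfiable, the competitor $s_{D-1}$ forces $M$ at depth $D$, and $S_{ij}$ forces $u(i,j)$. Since $u$ is surjective, $\tau_D=m+1$. All states of $\pi$ have $m+1$ atoms and $D<\hstar$, so Lemma~\ref{lem:separation} gives $w=m+1$. The bound on $m$ is~\eqref{eq:m}.
\end{proof}

\subsection{The Square-Root Loss}

Unless $\PNP$, the term $17\sqrt N$ in Theorem~\ref{thm:bounded} cannot be replaced by $o(\sqrt N)$ for all $p$ and $g$. We show this for $p=2$ and $g=N$, where $\Lambda=N$.

\begin{proposition}[Necessary loss]\label{prop:loss}
For every $w\in\W$, a polynomial-time algorithm achieves the one-sided factor $N+1-\sqrt N/4$ on $\cB(2,N)$.
\end{proposition}
\begin{proof}
Call $\pi$ \emph{fresh} if each $s_i$ with $i\ge1$ has an atom that occurs in none of $s_0,\dots,s_{i-1}$. If $w=1$, then by Lemma~\ref{lem:separation} each such $s_i$ contains an atom of cost $i$, so $\pi$ is fresh. When $\pi$ is not fresh, the algorithm returns $N$, which is within a factor $N/2$. When $\pi$ is fresh, it returns $\lfloor N+1-\sqrt N/4\rfloor$. We must show that this value is at least $w$. Choose a depth $D$ with $\tau_D=\wc$ and write $\tau_D=N-\theta$. It suffices to prove $\theta\ge\sqrt N/4-1$.

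\emph{Large states are close to the goal.} Freshness gives $|I|+\hstar\le N$ and $|s_D|+\hstar-D\le N$. As $|s_D|\ge N-\theta$, we have $\hstar-D\le\theta$. An action that applies in a reachable state must delete one of its preconditions, since otherwise it forms a loop at the successor. It therefore adds at most two atoms and enlarges the state by at most one. So each reachable state $s$ has $d(s)\ge|s|-|I|\ge\hstar-|F\setminus s|$, and the slack bound gives
\begin{equation}\label{eq:close}
d_G(s)\le|F\setminus s|+1 .
\end{equation}

\emph{Many atoms must be restored.} Call a reachable state \emph{dense} if it lacks at most $\theta+1$ atoms of $F$. Let $Y$ be the set of atoms of $s_D$ that are absent from some dense state. We claim that $|Y|\ge N-\theta$. Otherwise choose $t$ with $Y\subseteq t\subseteq s_D$ and $|t|=N-\theta-1$. Since $|t|<\tau_D$, some competitor of $s_D$ contains $t$. This competitor is dense, so it also contains $s_D\setminus Y$, and hence all of $s_D$. This contradicts Lemma~\ref{lem:separation}.

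Each of the last $\hstar-D\le\theta$ actions of $\pi$ adds an atom and so deletes at most two. At least $N-3\theta$ atoms of $Y$ thus belong to the only reachable goal state. Each of them is added on a shortest path from some dense state to that goal state. By~\eqref{eq:close}, such a path has at most $\theta+2$ actions. Each of these is applied in a reachable state that lacks at most $(\theta+1)+3(\theta+1)=4\theta+4$ atoms. Call reachable states with this property \emph{large}.

\emph{Few actions apply in large states.} At most two actions apply in $s_D$. Every other action has a precondition $x\notin s_D$, and there are at most $\theta$ such atoms. Fix one that occurs in a large state $s$. At most two actions apply in $s$. Any other action that requires $x$ has the precondition $\{x,x'\}$ for one of the at most $4\theta+4$ atoms $x'\notin s$. If such a pair holds in a reachable state, it is the precondition of at most two actions. In total, at most $2+\theta(2+2(4\theta+4))=8\theta^2+10\theta+2$ actions apply in large states.

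Each of these actions adds at most two atoms, so $N-3\theta\le16\theta^2+20\theta+4$. Hence $N<16(\theta+1)^2$, as required.
\end{proof}

\section{Approximation Consequences}\label{sec:approx}

An algorithm receives a task and a plan and returns a rational number. Let $p=p(N)$ and $g=g(N)$ be computable in time polynomial in $N$. We say that an algorithm has a factor \emph{below} $\beta(N)$ if its factor satisfies $\alpha(N)<\beta(N)$ for all sufficiently large $N$.

\begin{corollary}[Thresholds]\label{cor:threshold}
Let $w\in\W$ and $\Lambda=\Lambda(N,p,g)$.
\begin{enumerate}
\item On $\cA(p,g)$, the one-sided factor $\Lambda$ and the symmetric factor $\sqrt\Lambda+2^{-N}$ are achieved in polynomial time.
\item Unless $\PNP$, no polynomial-time algorithm on $\cS(p,g)$ has a one-sided factor below $\Lambda$ or a symmetric factor below $\sqrt\Lambda$. For $w=\wg$ we assume here that $g<N$.
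\item Unless $\PNP$, no polynomial-time algorithm on $\cB(p,g)$ has a one-sided factor below $\Lambda-17\sqrt N$ or a symmetric factor below $(\Lambda-17\sqrt N)^{1/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:regression} gives the one-sided estimate $R(\pi)$. The rational number $\zeta=2^{-N}\lceil2^N\sqrt\Lambda\,\rceil$ is computable in polynomial time, and $w/\zeta\le R(\pi)/\zeta\le\Lambda w/\zeta\le\zeta w$. This proves (i).

For (ii) and (iii), apply Theorem~\ref{thm:exact} or~\ref{thm:bounded} to $\varphi$, with $N$ polynomial in the length of $\varphi$ and large enough for the assumed bound on $\alpha(N)$. The width is $1$ if $\varphi$ is unsatisfiable and a known number $w_1$ otherwise. A one-sided estimate with $\alpha<w_1$ is less than $w_1$ in the first case and at least $w_1$ in the second. A symmetric estimate with $\alpha^2<w_1$ has $\widehat w^{\,2}\le\alpha^2<w_1$ in the first case and $\widehat w^{\,2}\ge w_1^2/\alpha^2>w_1$ in the second. Either estimate decides 3-SAT.
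\end{proof}

Setting $p=2$ and $g=1$ answers the question of \citet[Sections~5 and~9.2]{Nguyen26}.

\begin{corollary}[Optimal constants]\label{cor:constants}
Unless $\PNP$, for every $w\in\W$ the best polynomial-time factors on $\Pone$ are $(1/2+o(1))N$ for one-sided estimates and $(1/\sqrt2+o(1))\sqrt N$ for symmetric estimates.
\end{corollary}

Using two sides also gives the exact threshold for tasks without delete effects, if we drop the promise on slack.

\begin{proposition}[Delete-free tasks]\label{prop:free}
Let $w\in\W$. Every delete-free task with $|I|=|G|=1$ satisfies $1\le w\le N-2$. On these tasks it is NP-hard to distinguish $w=1$ from $w=N-2$, even when the unique optimal plan is supplied.
\end{proposition}
\begin{proof}
The first action of an optimal plan adds an atom outside $I\cup G$, so $N\ge3$. The initial atom holds in every reachable state, so removing it from each $R_i$ leaves a chain. For $i<\hstar$ the tuple $R_i\subseteq s_i$ also lacks the goal atom, and $|R_{\hstar}|=1$. Hence $w\le N-2$.

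For hardness, let $Y_\sigma=\{q^\sigma_1,\dots,q^\sigma_n\}\cup C_\sigma$ and $V=\{M,z_1,\dots,z_n\}\cup Y_0\cup Y_1$. The atoms are those of $V$, the initial atom $\mathsf{init}=z_0=q^0_0=q^1_0$ and the goal atom $\mathsf{goal}$. Written as $\pre\to\add$, the actions are
\begin{gather*}
\{z_{i-1}\}\to\{z_i\},\qquad \{q^\sigma_{i-1}\}\to\{q^\sigma_i\}\cup C_\sigma(i,a),\qquad V\to\{\mathsf{goal}\},\\
\{z_n\}\to V,\qquad \{q^\sigma_n\}\cup C_\sigma\to V\setminus\{x\}\quad(x\in V\setminus Y_\sigma),
\end{gather*}
for $1\le i\le n$ and $\sigma,a\in\{0,1\}$. Call those in the second line \emph{filling} actions. Only they can add $M$.

The first filling action of a plan needs $z_n$ or some $q^\sigma_n$, so at least $n$ actions precede it. If exactly $n$ do, they either add $z_1,\dots,z_n$ or choose a satisfying assignment on one side. The filling action then yields $V\cup\{\mathsf{init}\}$ in the first case and $(V\setminus\{x\})\cup\{\mathsf{init}\}$ in the second. So the first case followed by the goal action is the only optimal plan. The only reachable goal state is the set of all atoms.

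If $\varphi$ is unsatisfiable, the atoms $z_1,\dots,z_n,M,\mathsf{goal}$ separate the successive states of this plan. If it is satisfiable, every $x\in V$ lies outside $Y_0$ or outside $Y_1$ and is forced at depth $n+1<\hstar$. Lemma~\ref{lem:separation} gives $w=1$ and $w=|V|=N-2$, respectively.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Complexity of Width}

\citet{Song26} proved that deciding a bound on goal-admissible width is PSPACE-complete, and coNP-complete when the bound is fixed. \citet[Theorem~4.1 and Corollaries~5.1 and~5.2]{Nguyen26} obtained the linear gap that we sharpen. The competitor characterization, the notion of slack, and the outline of a safe route, a testing route, a checkpoint and a checker all come from that paper. Theorem~\ref{thm:bounded} changes how tags are addressed and restored. Theorem~\ref{thm:exact} removes the distinction between tags and testing atoms.

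\citet{KS26} classify the parameterized complexity of chain width. Their Theorem~9 excludes a factor $N^{1-\varepsilon}$ for solvable delete-free tasks with one initial atom and one goal atom, unless $\PNP$. Proposition~\ref{prop:free} gives the exact threshold for that class. Actions that add a whole universe except for a chosen part, as our filling and accepting actions do, appear in the proof of their Theorem~1.

\subsection{Regression and Width}

Regressing a goal through a plan is a classical technique \citep{FHN72}, and its use for bounding width is not new. \citet[Theorem~3.3]{Mao23} bound width by a measure of serialized goal regression. \citet[Theorem~8]{KS26} use the fact that plan length, goal size and precondition size together bound the width, which is the content of~\eqref{eq:growth}. What Theorem~\ref{thm:regression} adds is the combination with~\eqref{eq:room}. It eliminates the plan length and yields an approximation factor that turns out to be optimal.

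\section{Conclusion}\label{sec:conclusion}

With an optimal plan at hand, the polynomial-time threshold for estimating width is $N-\lceil(N-g)/p\rceil$, unless $\PNP$. One backward pass over the plan attains it. Uniqueness of the plan and a slack of one do not lower the threshold. Small effects, binary branching and acyclicity lower it by at most $17\sqrt N$.

\subsection{Limitations}

The results are worst-case statements about unit-cost tasks with positive preconditions. The exact gap uses actions with many effects, and its state graph has cycles and high branching. On $\Pone$ we determine the leading constant but not the exact factor. For goal-admissible width with $g=N$, applying Theorem~\ref{thm:exact} with $g=N-1$ leaves the threshold between $N-1$ and $N$.

\subsection{Open Questions}

On $\Pone$, the best one-sided factor lies between $\lceil N/2\rceil-17\sqrt N$ and $\lceil N/2\rceil$. The proof of Proposition~\ref{prop:loss} does not extend to this class, because about half of the atoms may lie outside the checkpoint and could serve as addresses. Is the loss on $\Pone$ of order $\sqrt N$, or is it smaller? The upper bound also relies on the supplied plan. What is the best factor for fixed $p$ and $g$ when the task is only promised to be solvable?

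\begin{thebibliography}{9}

\bibitem[Bonet and Geffner(2024)]{BG24}
B.~Bonet and H.~Geffner. 2024.
General policies, subgoal structure, and planning width.
\emph{Journal of Artificial Intelligence Research} 80. arXiv:2311.05490.

\bibitem[Fikes et~al.(1972)]{FHN72}
R.~E. Fikes, P.~E. Hart, and N.~J. Nilsson. 1972.
Learning and executing generalized robot plans.
\emph{Artificial Intelligence} 3, 251--288.

\bibitem[Kaczmarczyk and Schierreich(2026)]{KS26}
A.~Kaczmarczyk and \v{S}.~Schierreich. 2026.
Computing, or even approximating, planning width is hard, really.
arXiv:2612.25088.

\bibitem[Lipovetzky and Geffner(2012)]{LG12}
N.~Lipovetzky and H.~Geffner. 2012.
Width and serialization of classical planning problems.
In \emph{Proceedings of ECAI 2012}, 540--545.

\bibitem[Mao et~al.(2023)]{Mao23}
J.~Mao, T.~Lozano-P\'erez, J.~B. Tenenbaum, and L.~P. Kaelbling. 2023.
What planning problems can a relational neural network solve?
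In \emph{Proceedings of NeurIPS 2023}. arXiv:2312.03682.

\bibitem[Nguyen(2026)]{Nguyen26}
V.~B. Nguyen. 2026.
Planning width is hard to approximate even given the unique optimal plan.
arXiv:2611.25484.

\bibitem[Song et~al.(2026)]{Song26}
J.~Song, S.~W. Umboh, M.~Helmert, N.~Lipovetzky, and S.~Sardi\~na. 2026.
Computing planning width: How hard is it, really?
In \emph{Proceedings of ICAPS 2026}.

\end{thebibliography}

\end{document}
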